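\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{Thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\qed}{\hfill $\Box$\par\medskip}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\tr}{{\rm tr}}
\title{On the vanishing of the Koblitz constant\\ of an elliptic curve over the rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\def\thefootnote{}
\footnote{{\it 2020 Mathematics Subject Classification}. 11G05, 11F80, 11R45.}}
\begin{abstract}
\noindent
Let $E$ be an elliptic curve over $\Q$ and let $n_p=\#E(\F_p)$. Koblitz's conjecture, as corrected by Zywina, predicts that $n_p$ is prime infinitely often, unless some fixed integer has a factor in common with almost every $n_p$. We determine all curves for which such an integer exists. Besides the known families there are exactly two isogeny classes, and for one of them the obstruction involves three primes. For all other curves without complex multiplication, the constant in the conjecture exceeds an absolute positive constant. The results are unconditional.
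\end{abstract}

\section{Introduction}
Let $E$ be an elliptic curve over $\Q$ of discriminant $\Delta$, and let $E^{(d)}$ denote its quadratic twist by $d$. For a prime $p$ of good reduction put $n_p=\#E(\F_p)$. Given a squarefree integer $m$, we say that $E$ is {\it obstructed mod $m$} if $(n_p,m)>1$ for all but finitely many $p$. We call $E$ {\it obstructed} if this holds for some $m$. For such a curve $n_p$ is prime only finitely often. (The letters $\ell,p,q$ always stand for primes, and all isogenies are defined over $\Q$.)

A curve isogenous to one with non-trivial rational torsion is obstructed. In 1988 Koblitz \cite{Ko} conjectured that for every other curve without complex multiplication (CM), the number of $p\le x$ with $n_p$ prime is asymptotic to a positive multiple of $x/\log^2x$. His constant did not allow for intersections between the division fields of $E$, and it was corrected by Zywina \cite{Z}. For $t\ge1$ let $\delta_t(m)$ be the density of the primes $p$ such that $v_\ell(n_p)=v_\ell(t)$ for all $\ell\mid m$. Zywina's conjecture is that $n_p/t$ is prime for $(C_{E,t}+o(1))x/\log^2x$ primes $p\le x$, where
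\begin{equation}
\label{constant}
C_{E,t}=\lim_{z\to\infty}\delta_t\Big(\prod_{\ell\le z}\ell\Big)\prod_{\ell\le z}\Big(1-\frac1\ell\Big)^{-1}.
\end{equation}
He showed that for a curve without CM the limit exists, and that $C_{E,1}=0$ precisely when $E$ is obstructed. The conjecture is known on average \cite{BCD}. We do not address the conjecture itself, but the problem of deciding when its constant vanishes. The corresponding problem for primitive roots was solved by Lenstra \cite{L}.

If $E$ is obstructed modulo a prime $\ell$, then it is isogenous to a curve with a rational point of order $\ell$; see Katz \cite{Katz}. Jones found that $y^2=x^3+9x+18$ is obstructed mod $6$, although it is not obstructed modulo any prime (see \cite{Z}). Recently Campagna, Jones, Pappalardi and Stevenhagen classified the Galois groups that cause an obstruction mod $2\ell$. Over $\Q$ their work gives the following.

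\begin{Thm} {\rm \cite{CJPS}}.
\label{old}
Let $\ell$ be odd. Suppose that $E$ is obstructed mod $2\ell$, but neither mod $2$ nor mod $\ell$. Then $\ell\in\{3,5,7\}$, and $E^{(\Delta)}$ is isogenous to a curve with a rational point of order $\ell$.
\end{Thm}

Our main result covers all moduli and all curves, with or without CM.

\begin{Thm}
\label{main}
An elliptic curve $E$ over $\Q$ is obstructed if and only if at least one of the following holds:
\begin{itemize}
\item[i)] $E$ is isogenous to a curve with non-trivial rational torsion;
\item[ii)] $E^{(\Delta)}$ is isogenous to a curve with non-trivial rational torsion;
\item[iii)] $E$ is isogenous to the curve $dy^2=4x^3+5(x-1)^2$ with $d=-3$ or $d=6$.
\end{itemize}
Every obstructed curve is obstructed modulo one of $2,3,5,6,7,10,14,15,30$.
\end{Thm}

The two isogeny classes in iii) satisfy neither i) nor ii). For $d=-3$ the obstruction is mod $15$. For $d=6$ it is mod $30$, and no proper divisor of $30$ will do.

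In terms of the constant (\ref{constant}), Theorem \ref{main} can be sharpened as follows.

\begin{Thm}
\label{uniform}
There are absolute constants $c>0$ and $T$ with the following property. Let $E$ be an elliptic curve over $\Q$ without CM. If $E$ is one of the curves in Theorem {\rm \ref{main}}, then $C_{E,1}=0$, and otherwise $C_{E,1}\ge c$. In either case $C_{E,t}\ge c$ for some $t\le T$.
\end{Thm}

Neither theorem assumes an answer to Serre's uniformity question or a classification of the intersections of division fields. We use ramification to show that a smallest obstructing modulus has at most one prime factor $\ell\ge5$, and that $E$ then has a quadratic isogeny character at $\ell$. What remains is a calculation with quadratic characters. Sections \ref{facts} and \ref{cosets} contain the preparations and Section \ref{proof} the proof of Theorem \ref{main}. Theorem \ref{uniform} is deduced in Section \ref{applic}.

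\section{Some facts about division fields}
\label{facts}
Put $G=\Gal(\overline\Q/\Q)$, $K_m=\Q(E[m])$ and $G(m)=\Gal(K_m/\Q)$. The commutator subgroup of a group $H$ is written $H'$. Let $\rho_\ell$ be the representation of $G$ on $E[\ell]$. Its determinant is the cyclotomic character $\omega_\ell$, which maps onto $\F_\ell^*$. Let $\chi_d$ be the character of $\Q(\sqrt d)$. Then $\omega_3=\chi_{-3}$, and $\varepsilon=\chi_\Delta$ is the sign of $\rho_2$.

If $E[\ell]$ is reducible, the characters of $G$ on a stable line and on the quotient are called the {\it isogeny characters} at $\ell$. Their product is $\omega_\ell$. One of them equals $\chi_d$ if and only if $E^{(d)}$ is isogenous to a curve with a rational point of order $\ell$.

For odd $\ell$, complex conjugation has eigenvalues $1$ and $-1$ on $E[\ell]$. An irreducible $E[\ell]$ is therefore absolutely irreducible, and the centre of $\rho_\ell(G)$ then consists of scalars. We also use Dickson's classification \cite[\S2]{S}. If $\ell$ divides the order of $\rho_\ell(G)$, then $\rho_\ell$ is reducible or surjective. If not, its projective image is cyclic, dihedral, $A_4$, $S_4$ or $A_5$.

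The first two lemmas collect known results.

\begin{lem}
\label{mazur}
\begin{itemize}
\item[i)] {\rm \cite{M}}. A rational point of prime order has order at most $7$.
\item[ii)] {\rm \cite{M,Ke}}. If $E$ has a $G$-stable cyclic subgroup of order $n$, then $n\le19$ or $n\in\{21,25,27,37,43,67,163\}$. In particular, $E[\ell]$ is reducible for at most one $\ell\ge5$. The curve $X_0(15)$ has exactly four non-cuspidal rational points.
\item[iii)] {\rm \cite{KM,Kam}}. No elliptic curve over a field of degree at most $2$ has a point of order $21$ over that field.
\end{itemize}
\end{lem}

Let $I_q\subset G$ be an inertia group at $q$. Fix $\tau_q\in I_q$ lifting a topological generator of the tame quotient, so that $\omega_q(\tau_q)$ has order $q-1$. Let $T_\ell$ denote the Tate module of $E$.

\begin{lem} {\rm \cite[\S2]{ST}, \cite[\S\S1.12, 5.6]{S}}.
\label{inertia}
For $\sigma\in I_q$ and $\ell\ne q$, the characteristic polynomial of $\sigma$ on $T_\ell$ is $X^2-a(\sigma)X+1$, where $a(\sigma)\in\{0,\pm1,\pm2\}$ does not depend on $\ell$. If $q\ge5$, then $I_q$ acts tamely on these $T_\ell$, and the following hold.
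\begin{itemize}
\item[i)] If the reduction at $q$ is potentially multiplicative, then $a(\sigma)=\pm2$ for all $\sigma\in I_q$.
\item[ii)] If it is potentially good, then $\tau_q$ has the same order $e_q\in\{1,2,3,4,6\}$ on all these $T_\ell$. The curve acquires good reduction over the extension of $\Q_q^{\rm nr}$ of degree $e_q$, and the reduced curve has an automorphism of order $e_q$.
\end{itemize}
\end{lem}

Thus $e_q=4$ gives $a(\tau_q)=0$ and $\tau_q^2=-1$ on $T_\ell$, while $e_q=6$ gives $a(\tau_q)=1$ and $\tau_q^3=-1$.

We next restrict the abelian subfields of $K_m$. Ramification is put to a similar use in \cite{DL}.

\begin{lem}
\label{transvection}
Let $m$ be squarefree and let $\ell\mid m$ be odd. If $u\in G(m)$ is unipotent on $E[\ell]$ and trivial on $E[m/\ell]$, then $u\in G(m)'$.
\end{lem}
{\it Proof}. Let $u\ne1$. Then $\rho_\ell$ is reducible or surjective. In both cases $\rho_\ell(u)$ is conjugate to its inverse in $\rho_\ell(G)$; in the reducible case one conjugates by complex conjugation. Since $u$ is trivial on $E[m/\ell]$, it is conjugate to $u^{-1}$ in $G(m)$. Hence $u^2\in G(m)'$, and $u$ has odd order. \qed

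\begin{lem}
\label{roots}
Let $m$ be squarefree, $q\ge5$ and $q\nmid m$. If $K_m$ contains a primitive $q$-th root of unity $\zeta_q$, then the reduction at $q$ is potentially good, and $(q,e_q)=(5,4)$ or $(7,6)$.
\end{lem}
{\it Proof}. By assumption $\omega_q$ is a character of $G(m)$. Suppose the reduction is potentially multiplicative. Then $\tau_q^2$ is unipotent on each $E[\ell]$ with $\ell\mid m$, and trivial on $E[2]$. Applying Lemma \ref{transvection} to its primary components gives $\omega_q(\tau_q)^2=1$, which is false. So the reduction is potentially good, and $q-1$ divides $e_q$. \qed

\begin{lem}
\label{six}
\begin{itemize}
\item[i)] Suppose that $E[3]$ is irreducible, and let $S$ be a Sylow $2$-subgroup of $\rho_3(G)$. Then $S$ has centre $\{\pm1\}$, we have $-1\in S'$, and $S/S'\cong(\Z/2\Z)^2$. Some element of $G(6)$ acts as $-1$ on $E[6]$.
\item[ii)] Every character of $G(6)$ has order dividing $6$. If its order is divisible by $3$, it is non-trivial at every $\sigma$ for which $\rho_2(\sigma)$ has order $3$.
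\end{itemize}
\end{lem}
{\it Proof}. Let $P$ be a Sylow $2$-subgroup of $G(6)$ and put $S=\rho_3(P)$. This group lies in a semidihedral group $\langle r,s\rangle$ of order $16$, where $r^4=-1$. It contains a conjugate of complex conjugation, which we may take to be $s$. So $S$ is generated by $s$ and a power of $r$. It is therefore of order $2$, a four-group, dihedral of order $8$ or semidihedral of order $16$. In all cases $S/S'$ has exponent $2$.

If $E[3]$ is irreducible, then $\rho_3(G)$ is $\GL_2(\F_3)$ or $S$, and so $S$ is one of the last two groups. These have the stated properties. Since $P'$ is trivial on $E[2]$ and maps onto $S'$, part i) follows.

In general $\rho_2(P)$ has order at most $2$, so $P$ is isomorphic to $S$ or to $\Z/2\Z\times S$. Hence $G(6)$ has no character of order $4$. The kernel of $\rho_2$ on $G(6)$ is generated by $2$-elements and by elements that are unipotent on $E[3]$. By Lemma \ref{transvection}, a non-trivial character of odd order thus factors through $\rho_2(G)$. This group must then have order $3$, and the character is faithful on it. \qed

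The last two lemmas of this section describe $E[3]$ when there is an isogeny of degree $5$ or $7$.

\begin{lem}
\label{three}
Let $\ell\ge5$ and suppose that $E$ has an isogeny character $\chi$ at $\ell$ with $\chi^2=1$. Then either $\rho_3$ is surjective, or $\ell=5$ and $E[3]$ is reducible.
\end{lem}
{\it Proof}. Reducibility and surjectivity of $\rho_3$ are unaffected by a quadratic twist or an $\ell$-isogeny. We may therefore assume that $E$ has a rational point of order $\ell$, so that $\ell\in\{5,7\}$. If $E[3]$ is reducible, there is a point of order $3\ell$ over a field of degree at most $2$, and Lemma \ref{mazur} gives $\ell=5$.

It remains to rule out that $E[3]$ is irreducible and $S=\rho_3(G)$ is a $2$-group. In that case $S'$ fixes a biquadratic field, by Lemma \ref{six}. Only one quadratic field is unramified at all primes other than $3$. So there are $q\ne3$ and $\sigma\in I_q$ with $\rho_3(\sigma)\notin S'$. Now $\rho_3(\sigma)$ is a $2$-element of $\SL_2(\F_3)$ other than $\pm1$. It has trace zero, and hence $a(\sigma)=0$. If $q\ne\ell$, then $\det(1-\rho_\ell(\sigma))=2$, which is impossible as $\sigma$ fixes a point of order $\ell$. Thus $q=\ell$ and $e_\ell=4$.

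Let $\ell=5$, and let $\phi$ be a Frobenius element in the decomposition group at $5$. On $E[3]$ we have $\phi\sigma\phi^{-1}=\sigma^5=\sigma$. The centralizer of $\rho_3(\sigma)$ in $\GL_2(\F_3)$ is isomorphic to $\F_9^*$. It is generated by $\rho_3(\phi)$, since this element has determinant $5=-1$. So $\rho_3(\sigma)$, being of order $4$, is a square in $S$. It then lies in $S'$, a contradiction.

Let $\ell=7$. Then $E$ has good reduction over an extension of ramification index $4$. The reduced curve has $j=1728$ and is therefore supersingular. So the point of order $7$ lies in the formal group. As $4<7-1$, this contradicts \cite[Theorem IV.6.1]{Si}. \qed

\begin{lem}
\label{fifteen}
Let $E_0$ be the curve $y^2=4x^3+5(x-1)^2$. Both $E[3]$ and $E[5]$ are reducible if and only if $E$ is isogenous to some $E_0^{(d)}$. In that case $E$ has no rational point of order $2$, and $\varepsilon=\chi_{-2}$. The isogeny characters are $\chi_{5d},\ \chi_{5d}\chi_{-3}$ at $3$ and $\chi_d,\ \chi_d\omega_5$ at $5$.
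\end{lem}
{\it Proof}. The point $(0,\sqrt5)$ is a flex of $E_0$, so it has order $3$. The tangents at $(1,2)$ and $(-1,4)$ are $y=3x-1$ and $y=3-x$. They meet the curve again at $x=-1$ and $x=1$ respectively, so $(1,2)$ has order $5$. The cubic has discriminant $-2\cdot80^2$. This gives the characters for $E_0$ and its twists. By Lemma \ref{mazur}, no curve isogenous to one of these has a $2$-isogeny. So $\varepsilon$, like the isogeny characters, is constant on each isogeny class.

Since $j(E_0)=-5\cdot29^3/2^5$ is not an integer, $E_0$ has no CM. Its quotients by its stable subgroups of order $1,3,5,15$ thus have distinct $j$-invariants. They account for the four non-cuspidal rational points of $X_0(15)$. A curve with $E[3]$ and $E[5]$ reducible is therefore a quadratic twist of one of them. \qed

\section{Cosets and the eigenvalue one}
\label{cosets}
For squarefree $m$ put
$$U_m=\{\sigma\in G:\ \det(1-\rho_\ell(\sigma))\ne0\ \text{ for all }\ell\mid m\}.$$
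For a good prime $p\nmid m$ we have $(n_p,m)=1$ exactly when the Frobenius at $p$ lies in $U_m$. By Chebotarev's theorem, $E$ is obstructed mod $m$ if and only if $U_m$ is empty.

We need to know when all elements of a coset have the eigenvalue $1$. The next lemma extends to cosets the classical statement for subgroups (see \cite{Katz}). As in \cite[\S2]{CJPS}, we use that a $2\times2$ matrix $A$ has the eigenvalue $1$ if and only if $\tr\,A=1+\det A$.

\begin{lem}
\label{coset}
Let $H\subseteq\GL_2(\F_\ell)$ be a group, $N$ a normal subgroup and $g\in H$. Suppose that every element of $gN$ has the eigenvalue $1$.
\begin{itemize}
\item[i)] If $\det N\ne1$, then $H$ is reducible. Exactly one of its two diagonal characters is trivial on $N$, and this character is trivial at $g$.
\item[ii)] If $H$ is irreducible and $N\ne1$, then $\det g=-1$ and $\tr(gn)=0$ for all $n\in N$.
\end{itemize}
\end{lem}
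{\it Proof}. Put $V=\F_\ell^2$. Let $\cal M$ be the space of functions $n\mapsto\tr(An)$ on $N$, with $A\in{\rm End}(V)$. Under right translation by $N$ it is a quotient of $V\oplus V$. So its composition factors occur in $V$. By assumption it contains the function
\begin{equation}
\label{trace}
n\mapsto\tr(gn)=1+\det g\det n.
\end{equation}

i) Translating (\ref{trace}) by an element of determinant other than $1$, we find that $\cal M$ contains both characters $1$ and $\det$ of $N$. These are then the composition factors of $V$. For one of them the eigenspace in $V$ is a line. This line is $H$-stable, since both characters are invariant under conjugation by $H$. Let $\chi,\chi'$ be the diagonal characters of $H$, where $\chi$ is trivial on $N$ and $\chi'=\det$ on $N$. Some $n\in N$ has $\chi'(gn)\ne1$, and so $\chi(g)=\chi(gn)=1$.

ii) By i) we have $\det N=1$, so (\ref{trace}) is constant. By Clifford's theorem $V$ is a semisimple $N$-module. It has no non-zero $N$-invariants, because $H$ is irreducible and $N\ne1$. Hence the constant is zero. \qed

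The set $U_2$ consists of the $\sigma$ for which $\rho_2(\sigma)$ has order $3$. It lies in the kernel of $\varepsilon$, and it is non-empty if and only if $E$ has no rational point of order $2$.

\begin{lem}
\label{two}
Suppose that $U_2$ is non-empty and $\varepsilon(\sigma)=1$. Then there is a $\sigma'\in U_2$ such that $\lambda(\sigma')=\lambda(\sigma)$ for every character $\lambda$ of $G$ with $\lambda^4=1$.
\end{lem}
{\it Proof}. Take $\theta\in U_2$. One of $\sigma$ and $\sigma\theta^4$ lies in $U_2$. \qed

Finally, put $D=\Gal(\overline\Q/\Q^{\rm ab}K_2)$. This is a normal subgroup of $G$, of index $1$ or $3$ in the closure of $G'$. Multiplication by an element of $D$ changes neither $\rho_2$ nor any character of $G$.

\section{Proof of the main result}
\label{proof}
{\it Proof of Theorem} \ref{main}. We first check that the listed curves are obstructed. In case i) there is an $\ell\le7$ that divides almost all $n_p$. In case ii) there is an $\ell\le7$ that divides $n_p$ for almost all $p$ with $(\Delta/p)=1$, whereas $n_p$ is even if $(\Delta/p)=-1$. For $E$ isogenous to $E_0^{(d)}$, Lemma \ref{fifteen} gives
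\begin{equation}
\label{sets}
\begin{gathered}
U_2\subseteq\{\chi_{-2}=1\},\qquad U_3=\{\chi_{-3}=1,\ \chi_{5d}=-1\},\\
U_5=\{\chi_d=-1,\ \omega_5\ne-1\}.
\end{gathered}
\end{equation}
So $U_{15}$ is empty for $d=-3$. As $\chi_6=\chi_{-2}\chi_{-3}$, the set $U_{30}$ is empty for $d=6$. In all three cases we have found a modulus from the list in the theorem.

Conversely, let $E$ be obstructed. We may assume that it has no rational point of order $2$. Let $m$ be the least squarefree multiple of $6$ for which $U_m$ is empty. Fix $\theta\in U_2$ whose order in $G(m)$ is a power of $3$. For odd $\ell\mid m$ the matrix $-\rho_\ell(\theta)$ does not have the eigenvalue $1$, since $\rho_\ell(\theta)$ has odd order.

For odd $\ell\mid m$ put $N_\ell=\rho_\ell(\Gal(\overline\Q/K_{m/\ell}))$. This is a normal subgroup of $\rho_\ell(G)$, and $\det N_\ell=1$ if and only if $\zeta_\ell\in K_{m/\ell}$. Since $U_m$ is empty,
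\begin{equation}
\label{key}
\text{if $\sigma\in U_{m/\ell}$, then all elements of $\rho_\ell(\sigma)N_\ell$ have the eigenvalue $1$.}
\end{equation}
For $\ell\ge5$ the set $U_{m/\ell}$ is non-empty, by the choice of $m$. Suppose that some $\ell\ge5$ divides $m$ and that $E[\ell]$ is irreducible. Then $\det N_\ell=1$ by Lemma \ref{coset}, and $(\ell,e_\ell)=(5,4)$ or $(7,6)$ by Lemma \ref{roots}. We exclude these two possibilities in a) and b).

\medskip\noindent
a) {\it The case where $7\mid m$ and $E[7]$ is irreducible}. Put $\tau=\tau_7$. As $e_7=6$, we have $\det(1-\tau)=1$ on $E[m/7]$, so $\tau\in U_{m/7}$. The element $\tau^3$ acts as $-1$ on $E[m/7]$. On $E[7]$ it has determinant $-1$, which is not a square mod $7$. So $\rho_7(\tau^3)$ is not a scalar, and hence is not central in $\rho_7(G)$. Some commutator of $\tau^3$ is therefore trivial on $E[m/7]$ but not on $E[7]$. Thus $N_7\ne1$. Now (\ref{key}) and Lemma \ref{coset} give $\omega_7(\tau)=-1$, whereas $\omega_7(\tau)$ has order $6$.

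\medskip\noindent
b) {\it The case where $5\mid m$ and $E[5]$ is irreducible}. Here $\zeta_5\in K_{m/5}$, so $m\ne30$ by Lemma \ref{six}. By a) and the remarks before it, $E[\ell]$ is reducible for each prime $\ell\ge7$ dividing $m$. Lemma \ref{mazur} then shows that $m=30\ell$ for a single such prime. Put $\tau=\tau_5$. As $e_5=4$, its characteristic polynomial on $E[6\ell]$ is $X^2+1$. In particular $E[3]$ is irreducible. We shall show that $N_3\ne1$, and that some $\sigma\in U_{10\ell}$ has $\omega_3(\sigma)=1$. Together these contradict (\ref{key}) and Lemma \ref{coset}.

Choose $\iota\in I_3$ with $\omega_3(\iota)=-1$. Replacing it by an odd power, we may assume that it lies in a Sylow $2$-subgroup $P$ of $G(m)$. By the Kronecker--Weber theorem, the restrictions to $I_3$ of the isogeny characters at $\ell$ factor through $\Z_3^*$. So their values at $\iota$ are $\pm1$. The two values are equal, as $\omega_\ell(\iota)=1$. Hence $a(\iota)\equiv\pm2\pmod\ell$, and so $a(\iota)=\pm2$. Having $2$-power order, $\iota$ therefore acts as a scalar on $E[5]$ and on $E[\ell]$. Since $\rho_2(P)$ is abelian, all commutators of $\iota$ with elements of $P$ are trivial on $E[10\ell]$. On the other hand $\rho_3(\iota)\ne\pm1$, so it is not central in $\rho_3(P)$, by Lemma \ref{six}. Thus $N_3\ne1$.

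Next put $\sigma_0=\tau^2\theta$. Since $\tau^2=-1$ on $E[6\ell]$, we have $\sigma_0\in U_{2\ell}$. Moreover $\omega_3(\sigma_0)=1$ and $\omega_5(\sigma_0)=-1$. The set $U_\ell$ is defined by characters, so all elements of $\sigma_0D$ have these three properties. It remains to find one of them in $U_5$.

Suppose that $\sigma_0\notin U_5$. Then $\rho_5(\sigma_0)$ has eigenvalues $1$ and $-1$, so its image $h$ in the projective image $\overline H$ of $\rho_5$ has order $2$. The group $\overline H$ is not cyclic, and the determinant modulo squares gives it a subgroup of index $2$. It is therefore dihedral, $S_4$ or ${\rm PGL}_2(\F_5)$. In each case $\overline H/\overline H'$ has exponent $2$. Both $\tau^2$ and $\theta$ are squares in $G(m)$, so $h\in\overline H'$. The image of $D$ is a normal subgroup of odd index in $\overline H'$, and hence contains $h$. Thus some $\sigma\in\sigma_0D$ acts on $E[5]$ as a scalar. As its determinant is $-1$, we have $\sigma\in U_5$, as required.

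\medskip
It follows that $E[\ell]$ is reducible for every $\ell\ge5$ dividing $m$. By Lemma \ref{mazur}, only two cases are left.

\medskip\noindent
c) {\it The case $m=6$}. If $E[3]$ were irreducible, Lemma \ref{six} would give an element $z$ acting as $-1$ on $E[6]$, and $z\theta$ would lie in $U_6$. So there are isogeny characters $\psi$ and $\psi\omega_3$ at $3$, and
$$U_3=\{\omega_3=1,\ \psi=-1\}.$$
By Lemma \ref{two}, $\psi$ is trivial on $\ker\varepsilon\cap\ker\omega_3$. It thus lies in the group generated by $\varepsilon$ and $\omega_3$. So one of the two isogeny characters is $1$ or $\varepsilon$, and i) or ii) holds.

\medskip\noindent
d) {\it The case $m=6\ell$, with $\ell\ge5$ and $E[\ell]$ reducible}. Now $U_6$ is non-empty. We claim that there is an isogeny character $\chi$ at $\ell$ such that
\begin{equation}
\label{claim}
\chi^2=1\quad\text{and}\quad\chi=1\text{ on }U_6.
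\end{equation}

Suppose first that $\det N_\ell\ne1$. By (\ref{key}) and Lemma \ref{coset}, one isogeny character $\chi$ factors through $G(6)$ and is trivial on $U_6$. As $U_6$ is a non-empty subset of $U_2$, Lemma \ref{six} gives $\chi^2=1$.

Suppose next that $\det N_\ell=1$. Then $\omega_\ell$ is a character of $G(6)$, so $\ell=7$ and $e_7=6$ by Lemmas \ref{roots} and \ref{six}. As in a), $\tau=\tau_7$ lies in $U_6$, and $\tau^3=-1$ on $E[6]$. Since $\tau\notin U_7$, we can label the isogeny characters $\chi,\chi'$ so that $\chi(\tau)=1$. Then $\chi'(\tau^3)=-1$. If $\chi^2\ne1$, both $\chi$ and $\rho_2$ are non-trivial on a Sylow $3$-subgroup of $G(42)$. No group is a union of two proper subgroups, so this Sylow subgroup contains an $\eta$ with $\chi(\eta)\ne1$ and $\rho_2(\eta)\ne1$. But then $\tau^3\eta\in U_{42}$. Hence $\chi^2=1$. Consequently $\chi'^2=\omega_7^2$, and by Lemma \ref{six} this character is non-trivial at each element of $U_2$. As $U_{42}$ is empty, $\chi$ is trivial on $U_6$. This proves (\ref{claim}).

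We can now apply Lemma \ref{three}. Suppose that $\rho_3$ is surjective. Then $\rho_3(D)$ has index $1$ or $3$ in $\SL_2(\F_3)$, so it contains the quaternion group $Q_8$. This group spans the algebra of $2\times2$ matrices over $\F_3$, so the trace does not vanish identically on any of its cosets. By Lemma \ref{coset}, every coset of $D$ therefore meets $U_3$. Now (\ref{claim}) shows that $\chi$ is trivial on $U_2$. By Lemma \ref{two} it is trivial on $\ker\varepsilon$. Thus $\chi$ is $1$ or $\varepsilon$, and i) or ii) holds.

Otherwise $\ell=5$ and $E[3]$ is reducible. By Lemma \ref{fifteen}, $E$ is isogenous to some $E_0^{(d)}$ with $d$ squarefree, and $\chi=\chi_d$. Put $H=\ker\chi_{-2}\cap\ker\chi_{-3}$. Since $U_6$ is non-empty, (\ref{sets}) shows that $\chi_{5d}$ is non-trivial on $H$. If $\chi_d$ were also non-trivial on $H$, both would equal $-1$ at some element of $H$. Lemma \ref{two} would then give an element of $U_6$ at which $\chi_d=-1$, contrary to (\ref{claim}). So $\chi_d$ is trivial on $H$, that is, $d\in\{1,-2,-3,6\}$. The value $d=1$ gives i), the value $d=-2$ gives ii), and the other two give iii). \qed

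\noindent {\bf Remark}. For $d=-3$ and $d=6$, none of the isogeny characters in Lemma \ref{fifteen} is $1$ or $\chi_{-2}$. So these curves satisfy neither i) nor ii). For $d=6$, give $(\chi_{-2},\chi_{-3},\omega_5)$ the values $(1,1,2)$, $(1,-1,1)$ and $(-1,1,1)$ in turn. Then (\ref{sets}) and Lemma \ref{two} show that $U_6$, $U_{10}$ and $U_{15}$ are all non-empty.

\section{Applications}
\label{applic}
By Theorem \ref{main}, a curve is obstructed if and only if $U_{210}$ is empty. So a single good prime $p>7$ with $(n_p,210)=1$ guarantees that, for every $m$, the primes with $(n_p,m)=1$ have positive density. By Hasse's bound it is enough that $n_p$ be prime for one good prime $p\ge17$. Under Zywina's conjecture, a curve without CM that has one such reduction has infinitely many.

For Theorem \ref{uniform} we need two further results on curves over $\Q$ without CM.
\begin{itemize}
\item[A)] If $\ell>37$, then either $\rho_\ell$ is surjective, or its image has index at most $3$ in the normalizer of a non-split Cartan subgroup. This combines work of Serre, Mazur \cite{M}, Bilu, Parent and Rebolledo \cite{BPR}, and Zywina; see \cite{LL}.
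\item[B)] For each $\ell$, the index of the image of $G$ in ${\rm Aut}(T_\ell)$ is bounded in terms of $\ell$ alone (Arai \cite{A}).
\end{itemize}

\noindent {\it Proof of Theorem} \ref{uniform}. Let $M$ be the product of the twelve primes up to $37$, and let $t$ divide a power of $M$. We first show that there is a $c(t)>0$, independent of $E$, such that
\begin{equation}
\label{gap}
\delta_t(M)>0\quad\text{implies}\quad C_{E,t}\ge c(t).
\end{equation}

Let $n$ be a product of distinct primes greater than $37$, and put $\Gamma=G(tMn)$. Let $W\subseteq\Gamma$ be the set on which $\det(1-\sigma)$ has $\ell$-adic valuation $v_\ell(t)$ for all $\ell\mid M$. Membership of $W$ depends only on the action on $E[tM]$. So if $\delta_t(M)>0$, then $|W|\ge|\Gamma|/B$, where $B=|\GL_2(\Z/tM\Z)|$.

For $\ell\mid n$ let $\Gamma_\ell$ be the subgroup of $\Gamma$ that is trivial on $E[tMn/\ell]$. Let $b_\ell(\sigma)$ be the proportion of the elements of $\sigma\Gamma_\ell$ that have the eigenvalue $1$ on $E[\ell]$. The groups $\Gamma_\ell$ generate their direct product, and this product preserves $W$. Hence
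\begin{equation}
\label{product}
\delta_t(Mn)=\frac1{|\Gamma|}\sum_{\sigma\in W}\prod_{\ell\mid n}(1-b_\ell(\sigma)).
\end{equation}
The mean $\beta_\ell$ of $b_\ell$ over $W$ is the proportion of $W$ that has the eigenvalue $1$ on $E[\ell]$.

Suppose that $\rho_\ell$ is surjective. By Dickson's classification, ${\rm PSL}_2(\F_\ell)$ is not a composition factor of $G(tMn/\ell)$. So the normal subgroup $\rho_\ell(\Gamma_\ell)$ of $\GL_2(\F_\ell)$ is not central, and it therefore contains $\SL_2(\F_\ell)$. At most $\ell^2+\ell$ matrices of a given determinant have the eigenvalue $1$. Thus $b_\ell(\sigma)\le1/(\ell-1)$ for all $\sigma$.

Suppose that $\rho_\ell$ is not surjective, and apply A). An element of the normalizer whose eigenvalues lie in $\F_\ell$ is a scalar or has trace zero. If the reduction at $\ell$ were potentially multiplicative, the Tate curve would give $\rho_\ell(\tau_\ell)$ two eigenvalues in $\F_\ell$ whose ratio is a primitive root. So the reduction is potentially good, and $\tau_\ell^{e_\ell}\in\Gamma_\ell$. Hence $\omega_\ell(\Gamma_\ell)$ has order at least $(\ell-1)/6$. An element of $\rho_\ell(G)$ with the eigenvalue $1$ is the identity or has determinant $-1$. It follows that
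\begin{equation}
\label{crude}
b_\ell(\sigma)\le\frac{12}{\ell-1}<\frac12.
\end{equation}
On average we can do better. The proportion of $W$ on which $\rho_\ell$ is trivial is at most $B/|\rho_\ell(G)|=O_t(\ell^{-2})$. The proportion on which $\omega_\ell=-1$ is $1/(\ell-1)$, provided that $\Q(\zeta_\ell)\cap K_{tM}=\Q$. This proviso fails for at most $\log B/\log2$ primes $\ell$, since the fields $\Q(\zeta_\ell)$ are linearly disjoint.

Thus (\ref{crude}) holds for all $\ell\mid n$, and $\sum_{\ell\mid n}\beta_\ell\le\sum_{\ell\mid n}1/\ell+O_t(1)$. Apply Jensen's inequality to (\ref{product}), and use $\log(1-b)\ge-b-b^2$ for $0\le b\le1/2$. This gives
$$\delta_t(Mn)\ge\frac1B\exp\Big(-\sum_{\ell\mid n}\beta_\ell-\sum_{\ell\mid n}\frac{144}{(\ell-1)^2}\Big)\gg_t\prod_{\ell\mid n}\Big(1-\frac1\ell\Big),$$
which proves (\ref{gap}). With $t=1$, the first assertion of the theorem now follows from Theorem \ref{main}.

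For the second assertion, note that the Haar measure of the set of $g\in\GL_2(\Z_\ell)$ with $\ell^k\mid\det(1-g)$ tends to zero as $k\to\infty$. By B) there is therefore an absolute constant $k$ such that, for each $\ell\mid M$, the set of $\sigma\in G$ with $\ell^k\mid\det(1-\sigma)$ on $T_\ell$ has measure less than $1/12$. Some $\sigma$ lies outside all twelve of these sets. Hence $\delta_t(M)>0$ for some divisor $t$ of $M^{k-1}$. By (\ref{gap}) we may take $T=M^{k-1}$ and $c=\min_{t\mid T}c(t)$. \qed

\end{document}
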